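# Approximate leave-one-out and mean-field inference beyond Gaussian designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellec proved that approximate leave-one-out (ALO) and mean-field predictions match exact leave-one-out predictions with mean squared error $O(1/n)$, for Gaussian designs and any finite-valued strongly convex penalty. We prove the same rate for non-Gaussian designs whose rows satisfy a Hanson–Wright inequality and have a mixture of log-smooth densities as their law. We also allow constraints, unbounded loss derivatives, and labels with no single-index structure. The rates for ALO are optimal. The density condition cannot be dropped: ALO can be inconsistent for Rademacher designs, while any fixed amount of Gaussian noise in the features restores the full rate.

## 1. Setting and previous results

Let $X\in\mathbb R^{n\times p}$ have rows $x_i$, let $L_i=L_{y_i}$ be convex losses, and put
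$$b=\operatorname*{argmin}_{\beta}\ \sum_{i=1}^nL_i(x_i\cdot\beta)+R(\beta).$$
Let $b^{(i)}$ be the fit without observation $i$. Write
$$\psi_i=L_i',\quad t=Xb,\quad s_i=\psi_i(t_i),\quad q=-X^\top s,\quad d_i=\psi_i'(t_i),\quad D=\operatorname{diag}(d_i),$$
with $d_i=0$ where the derivative does not exist. The predictions to be compared are
$$t_i^{\rm LOO}=x_i\cdot b^{(i)},\qquad t_i^{\rm ALO}=t_i+\frac{s_i\,x_i^\top Ax_i}{1-d_i\,x_i^\top Ax_i},\qquad t_i^{\rm MF}=t_i+s_i\operatorname{tr}(\Sigma_iA).$$
Here $A$, defined in Section 2, generalizes $(\nabla^2R(b)+X^\top DX)^{-1}$, and $\Sigma_i$ plays the role of the covariance of $x_i$. The criteria LOO, ALO and MF are the corresponding averages $n^{-1}\sum_i\varphi(t_i^{\bullet},y_i)$, where $\varphi$ is measurable and
$$|\varphi(t,y)-\varphi(t',y)|\le|t-t'|(1+|t|+|t'|).$$

The following is known when $p$ is proportional to $n$.

- Rahnama Rad and Maleki [3] treat smooth losses and penalties, and note that their argument extends to sub-Gaussian rows.
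- For Gaussian designs, Auddy et al. [4] treat the elastic net, and Bellec [1] treats $C^2$ penalties and the group Lasso.
- For Gaussian designs and block penalties with bounded blocks, Lin et al. [5] bound the error from freezing the active set by $O(n^{-1/2}\log^{3/2}n)$. They need only three moments of $\psi_i(0)$.
- The best result for general penalties is Bellec's [2, Theorem 7.1]. It gives average squared prediction error $O(n^{-1})$ and criterion error $O(n^{-1/2})$. It assumes Gaussian rows, single-index labels, bounded Lipschitz $\psi_i$, and a finite-valued strongly convex penalty.
- Zhang et al. [6] describe the asymptotics of the estimator itself for non-Gaussian designs and general penalties. Their method avoids differentiating the penalty, whereas ALO depends on such derivatives.

To my knowledge, no ALO guarantee for general nonsmooth penalties was known in this regime beyond Gaussian designs.

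## 2. Results

Fix $K\ge2$, assume $p\le Kn$, and put $\alpha=n/K$. Matrix norms are operator norms unless marked otherwise.

**Assumption (P).** The penalty $R:\mathbb R^p\to(-\infty,\infty]$ is deterministic, proper, lower semicontinuous, $\alpha$-strongly convex and minimized at $0$. The losses are convex and differentiable, with jointly measurable 1-Lipschitz derivatives.

**The matrix $A$.** The map $G=\nabla R^*$ is $\alpha^{-1}$-Lipschitz, and $b=G(q)$. Let $q\mapsto J(q)$ be any Borel map into symmetric matrices with $0\preceq J\preceq\alpha^{-1}I$ such that
$$G(q+v)=G(q)+J(q)v+o(\|v\|),\qquad v\in F(q).$$
Here $F(q)$ is a subspace of maximal dimension along which $G$ is differentiable at $q$. Set $J=J(q)$, $M=X^\top DX$ and
$$A=J^{1/2}(I+J^{1/2}MJ^{1/2})^{-1}J^{1/2}=J(I+MJ)^{-1}.\tag{1}$$

Such a map is constructed in [2, Proposition C.1]. In the notation used there, $J=\overline H_{\rm der}^{\,\dagger}$, and (1) is exactly $A_{\rm der}$. That construction uses only the Lipschitz continuity of $G$ and the strong and cyclic monotonicity of $\partial R$, so it also applies when $R$ takes the value $+\infty$.

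**Assumption (D).** There are a σ-field $\mathcal G$ and a deterministic subspace $W$ of codimension $k\le K$, with orthogonal projection $P$, such that the labels and the vectors $a_i=(I-P)x_i$ are $\mathcal G$-measurable. Put $\xi_i=Px_i$ and $\mathbb E_{\mathcal G}=\mathbb E[\,\cdot\mid\mathcal G]$. We require:

**(D1)** There are auxiliary variables $\omega_i$, in standard Borel spaces, such that the pairs $(\omega_i,\xi_i)$ are independent given $\mathcal G$. Given $\mathcal G$ and $\omega_i$, the vector $\xi_i$ has a density $e^{-V_i(\cdot;\omega_i)}$ on $W$, and $\nabla V_i(\cdot;\omega_i)$ is $K$-Lipschitz.

**(D2)** There are $\mathcal G$-measurable symmetric matrices $\Sigma_i$ and numbers $\eta_i\ge0$, with $\|\Sigma_i\|\le K$ and $\mathbb Ee^{\eta_i/K}\le K$, such that for all vectors $v$ and all matrices $B$ with $\|B\|\le1/K$,
$$\mathbb E_{\mathcal G}e^{v\cdot x_i}\le e^{\eta_i+K\|v\|^2},\qquad \mathbb E_{\mathcal G}e^{x_i^\top Bx_i-\operatorname{tr}(\Sigma_iB)}\le e^{\eta_i+Kn\|B\|^2}.$$

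The $V_i$ need not be convex, the coordinates need not be independent, and the rows need not be identically distributed.

**Theorem 1.** *Assume (P) and (D). Let $S=\max_i|s_i|$ and $\Lambda=(\mathbb ES^4)^{1/4}$. For a universal constant $C_0$,*
$$\frac1n\sum_{i=1}^n\mathbb E\Big[|t_i^{\rm ALO}-t_i^{\rm LOO}|^2+|t_i^{\rm MF}-t_i^{\rm LOO}|^2\Big]\le\frac{K^{C_0}\Lambda^2}{n},\tag{2}$$
$$\mathbb E|{\rm ALO}-{\rm LOO}|+\mathbb E|{\rm MF}-{\rm LOO}|\le\frac{K^{C_0}\Lambda(1+\Lambda)}{\sqrt n}.\tag{3}$$
*If $|\psi_i|\le1$, then $\Lambda\le1$. If only $\mathbb Ee^{\psi_i(0)^2/K}\le K$, as for the square loss with sub-Gaussian responses, then $\Lambda^2\le K^{C_0}\log(2n)$.*

### Examples

Call a random vector *concentrated around $\Sigma$* if (D2) holds unconditionally with $\eta=K$. The Hanson–Wright inequality
$$\mathbb P\big(|x^\top Bx-\mathbb Ex^\top Bx|>\lambda\big)\le2\exp\big(-c\min\{\lambda^2/\|B\|_F^2,\ \lambda/\|B\|\}\big)$$
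holds for centered vectors with independent sub-Gaussian coordinates [8] or with the convex concentration property [9]. Such vectors are therefore concentrated around their covariance, for a dimension-free $K$.

Call a vector *smooth* if its law is a mixture, over a variable $\omega$, of densities $e^{-V}$ on $\mathbb R^p$ with $K$-Lipschitz $\nabla V$. After enlarging $K$, the following are both smooth and concentrated:

- centered strongly log-concave laws with bounded Hessian;
- $w+\varepsilon g$, where $w$ is any concentrated vector, $g$ is an independent standard Gaussian vector, and $1/K\le\varepsilon\le1$.

For the second example take $\omega=w$. Concentration follows from Hölder's inequality and $\mathbb Ee^{g\cdot Bw}=\mathbb Ee^{\|Bw\|^2/2}$.

**Proposition 2.** *Let the $x_i$ be independent, smooth, and concentrated around $\Sigma_i$. Then (D) holds, with $K$ replaced by a universal power of $K$, in each of the following cases.*

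*(a) $y_i=f_i(U,\Pi x_i)$, where the $f_i$ are measurable, $U$ is independent of $X$, and $\Pi$ is a fixed orthogonal projection of rank at most $K$.*

*(b) The triples $(\omega_i,x_i,y_i)$ are independent. Each $y_i$ either takes at most $K$ values or is real with $\mathbb E|y_i|\le K$. Its conditional mass function or density $\pi_i(y\mid\omega,x)$ is at most $K$. As a function of $x$, it either vanishes identically or has a $K$-Lipschitz logarithmic gradient.*

For instance, (b) covers $x_i=w_i+\varepsilon g_i$ with a binary label that is an arbitrary measurable function of $w_i$.

Theorem 1 contains the bounds of [2, Theorem 7.1]. To see this, replace $x_i$, $R$ and $J$ by $\Sigma^{-1/2}x_i$, $R\circ\Sigma^{-1/2}$ and $\Sigma^{1/2}J\Sigma^{1/2}$. The predictions are unchanged, and strong monotonicity gives $\Sigma^{1/2}J\Sigma^{1/2}\preceq(n\mu)^{-1}I$, where $n\mu$ is the convexity modulus in [2]. Then apply Proposition 2(a).

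The dependence on $K$ is polynomial. Consistency therefore persists when $\alpha/n$ and $\varepsilon$ decrease, and the number of indices grows, like small powers of $n$.

### Sharpness

**Proposition 3.** *Let $p=n$, $L_i(t)=t$ and $\varphi(t,y)=t$. There is a separable real-analytic penalty satisfying (P) with the following properties.*

*(a) For independent Rademacher entries, $t_i^{\rm ALO}-t_i^{\rm LOO}=1/2$ for every $i$ and every sample.*

*(b) For independent standard Gaussian entries, $\mathbb E|{\rm ALO}-{\rm LOO}|\ge c/\sqrt n$ for all large $n$.*

So (D1) cannot be dropped, and, by Jensen's inequality, neither (2) nor (3) can be improved in its power of $n$. Theorem 1 still requires strong convexity, and it does not subsume the heavy-tailed case of [5].

### Idea of the proof

As in [1], we move the design along directions that preserve the optimality conditions. In [1] this leads to an explicit tilted Gaussian conditional law. Here we instead exchange row $i$ with an independent copy and compensate in the other rows. This shows that quadratic forms in row $i$ behave as if the row were independent of the matrix (Lemma 8).

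Integration by parts produces the score $u_i=\nabla V_i$ where the Gaussian argument produces $x_i$. The remainder $x_i-\Sigma_iu_i$ is not small, but it is essentially uncorrelated with $x_i$. We show that its contribution is negligible by applying Lemma 8 while observation $i$ is gradually removed.

## 3. Preliminaries

Throughout, $C$ and $1/c$ are positive constants bounded by a universal power of $K$. A random variable $Y$ is *tame* if $\|Y\|_{L^m}\le K^{C(m)}$ for every $m$, with $C(m)$ depending only on $m$. Fixed finite sums and products of tame variables are tame, and so are averages. The $\eta_i$ are tame. We may assume $\Lambda<\infty$.

Put
$$u_i=\nabla V_i(\xi_i;\omega_i)\in W,\qquad r_i=x_i-\Sigma_iu_i,\qquad\gamma_i=\operatorname{tr}(\Sigma_iA).$$
Let $X^u$ and $X^r$ have rows $u_i$ and $r_i$, and define
$$N=1+n^{-1/2}\Big(\|X\|+\|X^u\|+\|X^r\|+\big(\textstyle\sum_l\eta_l\big)^{1/2}\Big),$$
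$$Q_i(x,u;B)=|x^\top Bx-\operatorname{tr}(\Sigma_iB)|+|u^\top\Sigma_iBx-\operatorname{tr}(P\Sigma_iB)|,\qquad\bar Q_i=\sqrt n\min(Q_i,1).$$

**Lemma 4.** *Each of $x_i,u_i,r_i$ has conditional moment generating function at most $e^{\eta_i+C\|v\|^2}$. The variables $N$ and $\|a_i\|$ are tame. For every fixed symmetric $B$ with $\|B\|\le1/\alpha$,*
$$\mathbb E_{\mathcal G}\exp\big(c\,\bar Q_i(x_i,u_i;B)^2\big)\le5e^{\eta_i}.$$

*Proof.* For $v\in W$,
$$V_i(\xi_i-v)\le V_i(\xi_i)-u_i\cdot v+K\|v\|^2/2.\tag{4}$$
Since $\int e^{-V_i(\xi-v)}d\xi=1$, this gives $\mathbb E_{\mathcal G}e^{v\cdot u_i}\le e^{K\|v\|^2/2}$. Cauchy–Schwarz gives the bound for $r_i$.

By a $1/4$-net argument, each matrix norm in $N$ exceeds $\lambda$ with conditional probability at most $9^{n+p}\exp(\sum_l\eta_l-c\lambda^2)$. Hence $N$ is tame. Taking $v=a_i/(2K)$ in (D2) gives $\|a_i\|^2\le4K\eta_i$.

Let $H$ have range in $W$ and $\|H\|\le1/2$. Apply (4) with $v=Hx_i$ and change variables by $\xi\mapsto\xi-H(a_i+\xi)$. This gives
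$$\mathbb E_{\mathcal G}e^{u_i\cdot Hx_i-K\|Hx_i\|^2/2}\le\det(I-H)^{-1}\le e^{\operatorname{tr}H+p\|H\|^2}.$$
Use this with $2H$, together with Cauchy–Schwarz and (D2) for $2KH^\top H$. For $\|H\|\le c$ we obtain
$$\mathbb E_{\mathcal G}e^{u_i\cdot Hx_i-\operatorname{tr}H}\le e^{\eta_i+Cn\|H\|^2}.$$

Take $H=\lambda P\Sigma_iB$. Both centered forms in $Q_i$ then have moment generating function at most $e^{\eta_i+C\lambda^2/n}$ for $|\lambda|\le cn$. Chernoff's bound gives $\mathbb P(Q_i>\varepsilon\mid\mathcal G)\le4e^{\eta_i-2cn\varepsilon^2}$ for $0<\varepsilon\le1$, after decreasing $c$. Integrating this tail proves the claim. ∎

We use three elementary facts.

**Stability.** Strong convexity gives
$$(q-q')\cdot(G(q)-G(q'))\ge\alpha\|G(q)-G(q')\|^2.\tag{5}$$
Since $G(0)=0$, we have $\|b\|\le KNS$. If the differentiable part $\ell$ of the objective is replaced by another convex differentiable function $\tilde\ell$, the minimizer moves by at most $\|\nabla\ell(b)-\nabla\tilde\ell(b)\|/\alpha$. So $(b,t,s,q)$ is locally Lipschitz in $X$ and in the weights, offsets and linear terms introduced below.

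**Chain rule.** If $t_l$ and $\psi_l(t_l)$ are both differentiable in a real parameter, the derivative of the latter is $d_l\dot t_l$. Indeed, $\dot t_l\ne0$ forces $\psi_l$ to be differentiable at $t_l$. If $\dot t_l=0$, both sides vanish because $\psi_l$ is Lipschitz.

**Sherman–Morrison.** Let $A_i$ be (1) with $M$ replaced by $\sum_{l\ne i}d_lx_lx_l^\top$, keeping the same $J$. Then $0\preceq A\preceq A_i\preceq\alpha^{-1}I$ and $\operatorname{rank}(A_i-A)\le1$. Moreover,
$$1-d_ix_i^\top Ax_i=(1+d_ix_i^\top A_ix_i)^{-1}>0,\qquad t_i^{\rm ALO}=t_i+s_i\,x_i^\top A_ix_i.\tag{6}$$

Let $\Xi\in W^n$ have rows $\xi_l$. The next lemma is a form of the maximal-subspace argument of [2].

**Lemma 5.** *Fix the losses and the $a_l$. For almost every $\Xi$, the derivative $B_i:W\to\mathbb R^p$ of $b$ with respect to $\xi_i$ satisfies*
$$\operatorname{rank}(B_i+s_iA|_W)\le k+2,\qquad\|B_i\|\le(|s_i|+\|b\|\|x_i\|)/\alpha.$$

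*Proof.* Work at a differentiability point of $(b,t,s,q)$ and move $\xi_i$ in a direction $h\in W$. The chain rule gives
$$\dot q+M\dot b=-s_ih-d_i(h\cdot b)x_i.$$
By (5), $\dot q\cdot\dot b\ge\alpha\|\dot b\|^2$. This proves the norm bound. If $s_i=0$, it also shows that $B_i$ vanishes on $W_0=W\cap b^\perp$, which proves the rank bound in that case.

Suppose $s_i\ne0$. On $W_0$ the map $h\mapsto\dot q$ is injective, since $\dot q=0$ implies $\dot b=0$ and then $h=0$. As $G$ is Lipschitz,
$$G(q+\dot q(h))=b+\dot b(h)+o(\|h\|).$$
So $G$ is differentiable at $q$ along $\dot q(W_0)$, and maximality gives $\operatorname{codim}F(q)\le k+1$.

The $h\in W_0$ with $\dot q(h)\in F(q)$ form a subspace of codimension at most $k+2$ in $W$. For such $h$ we have $\dot b=J\dot q$ and $(I+MJ)\dot q=-s_ih$. Hence $\dot b=-s_iAh$. ∎

Define $\delta_i=|s_i|\|x_i\|/\alpha$ and $\theta_i=|s_i|/\|s\|$, with $\theta_i=1$ if $s=0$. For a fixed $i$, a superscript $\tau\in[0,1]$ refers to the problem with $L_i$ replaced by $\tau L_i$. Thus $b^0=b^{(i)}$, $b^1=b$ and $s_i^\tau=\tau\psi_i(t_i^\tau)$. The next lemma extends the usual deletion bound [1, 4] along this path.

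**Lemma 6.** *The number $t_i^\tau$ lies between $t_i^0$ and $t_i^1$, and*
$$\|b^\tau-b^{\tau'}\|\le\delta_i,\qquad|s_i|\le|\psi_i(t_i^0)|,\qquad|\psi_i(t_i^\tau)|\le CN^2|s_i|.$$
*If $s_i\ne0$ and $\tau>0$, then $\theta_i^\tau\le CN\theta_i$.*

*Proof.* Let $\beta(\sigma)$ be the fit with $L_i(t)$ replaced by $\sigma t$, and let $s_{-i}(\sigma)$ be the vector of the other loss derivatives at that fit. Since each $\psi_l$ is nondecreasing and 1-Lipschitz, (5) gives
$$\alpha\|\beta(\sigma)-\beta(\sigma')\|^2+\|s_{-i}(\sigma)-s_{-i}(\sigma')\|^2\le-(\sigma-\sigma')\,x_i\cdot(\beta(\sigma)-\beta(\sigma')).\tag{7}$$
Hence $x_i\cdot\beta(\sigma)$ and $\chi(\sigma)=\psi_i(x_i\cdot\beta(\sigma))$ are nonincreasing.

Now $b^\tau=\beta(s_i^\tau)$, and $s_i^\tau$ solves $\sigma=\tau\chi(\sigma)$. So for $\tau>0$ it has the sign of $\chi(0)$, and $|s_i^\tau|\le|s_i|\le|\chi(0)|$. Together with (7), this proves all claims except the last. It also gives $\|s^\tau-s\|\le CN|s_i|$, so
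$$|s_i^\tau|\,\|s\|\le|s_i^\tau|\big(\|s^\tau\|+CN|s_i|\big)\le(1+CN)\,|s_i|\,\|s^\tau\|.\qquad∎$$

## 4. Decoupling a row from the fitted matrix

Fix $i$ and condition on $\mathcal G$. Let $e=Pb/\|Pb\|$, with $e=0$ if $Pb=0$. For $h\in W$ write $h^\perp=h-(h\cdot e)e$. On the open set
$$\mathcal O=\{\Xi:\ Pb\ne0,\ |s_i|<\|s_{-i}\|\},$$
define $\kappa\in\mathbb R^n$ by $\kappa_i=1$ and $\kappa_l=-s_is_l/\|s_{-i}\|^2$ for $l\ne i$. Put
$$T_h\Xi=\Xi+\kappa\,(h^\perp)^\top.$$
Since $\kappa\cdot s=0$ and $h^\perp\cdot b=0$, this shift changes neither $Xb$ nor $X^\top s$. It therefore preserves $b,t,s,q$, and hence $J,D,e,\kappa$. It is a bijection of $\mathcal O$ with inverse $T_{-h}$.

**Lemma 7.** *Let $m(X)=1+\|X\|^2/\alpha$. For every $h\in W$ and every Borel $f\ge0$,*
$$\int_{\mathcal O}\frac{f(T_h\Xi)}{m(X)}\,d\Xi\le\int_{\mathcal O}f(\Xi)\,d\Xi.$$

*Proof.* For $(v,o)\in\mathbb R^p\times\mathbb R^n$, consider the perturbed objective
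$$\sum_lL_l(x_l\cdot\beta+o_l)+R(\beta)-v\cdot\beta.$$
Its optimality conditions are $b=G(q)$, $s=\psi(t)$ and
$$v=q+X^\top\psi(t),\qquad o=t-XG(q).$$
The minimizer exists and is unique. So for fixed $X$, the map $(q,t)\mapsto(v,o)$ is a Lipschitz bijection. By the area formula, $d\Xi\,dv\,do=\det Y\,d\Xi\,dq\,dt$, where almost everywhere
$$Y=I_n+D^{1/2}X\,\nabla G(q)\,X^\top D^{1/2},\qquad I\preceq Y\preceq m(X)I.$$

Define $\mathcal O^+$ and $T_h$ on the extended space by the same formulas as before. In the coordinates $(\Xi,q,t)$, the map $T_h$ translates $\Xi$ by a function of $(q,t)$. It thus preserves $d\Xi\,dq\,dt$. It also leaves $(v,o)$ unchanged.

The matrices $Y$ and $Y\circ T_h$ have the same compression $Y_0$ to $(D^{1/2}\kappa)^\perp$, a subspace of codimension at most one. By eigenvalue interlacing,
$$\det Y\le m(X)\det Y_0\le m(X)\det(Y\circ T_h).$$
Consequently, for every Borel $f^+\ge0$,
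$$\int_{\mathcal O^+}\frac{f^+\circ T_h}{m(X)}\,d\Xi\,dv\,do\le\int_{\mathcal O^+}f^+\,d\Xi\,dv\,do.$$

Take $f^+=f(\Xi)\varrho_\varepsilon(v,o)$, where $0\le f\in C_c(\mathcal O)$ and $\varrho_\varepsilon$ is an approximate identity. The pair $(b,s)$ is continuous in $(v,o)$, so Fatou's lemma proves the claim for such $f$. It extends to indicators of open sets by monotone convergence, and then to Borel functions by outer regularity of Lebesgue measure. ∎

**Lemma 8.** *There is a tame $Z_i\ge0$ such that, on $\{Pb\ne0\}$,*
$$\sqrt n\,Q_i(x_i,u_i;A_i)\le CN^5\big(Z_i+|x_i\cdot e|+\sqrt n\,\theta_i\big).$$

*Proof.* Write $\bar Q=\bar Q_i(x_i,u_i;A_i)$. Since $Q_i(x_i,u_i;A_i)\le CN^2$, the left side is at most $CN^2\bar Q$. If $|s_i|\ge\|s_{-i}\|$, then $\theta_i\ge2^{-1/2}$ and the claim follows from $\bar Q\le\sqrt n$. It remains to treat $\mathcal O$. Put
$$\Gamma=\sqrt{1+\eta_i}+N^3\big(1+|x_i\cdot e|+\sqrt n\,\theta_i\big).$$
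We will show that
$$\mathbb E_{\mathcal G}\big[1_{\mathcal O}\exp(c\bar Q^2-C\Gamma^2)\big]\le12.\tag{8}$$
The lemma then follows with $Z_i=\sqrt{1+\eta_i}+1_{\mathcal O}(c\bar Q^2-C\Gamma^2)_+^{1/2}$.

*Step 1: an exchange of rows.* Given $\mathcal G$, let $(\omega',\xi')$ be an independent copy of $(\omega_i,\xi_i)$. Put $x'=a_i+\xi'$ and $u'=\nabla V_i(\xi';\omega')$. Let $\zeta\sim N(0,1)$ be independent of everything else.

As reference measure for $\Theta=(\omega_1,\dots,\omega_n,\omega',\Xi,\xi',\zeta)$, take the product of the laws of the $\omega$ variables and Lebesgue measure. The density of $\Theta$ is proportional to $e^{-\mathcal H}$, where
$$\mathcal H=\sum_lV_l(\xi_l;\omega_l)+V_i(\xi';\omega')+\zeta^2/2.$$
On $\mathcal O$, set $h=\xi'-\xi_i$. Define $\tilde\Theta$ by exchanging $\omega_i$ with $\omega'$ and putting
$$\tilde\Xi=T_h\Xi,\qquad\tilde\xi'=\xi_i+\zeta e,\qquad\tilde\zeta=h\cdot e.$$
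A tilde denotes evaluation at $\tilde\Theta$. Note that $\tilde\xi_i=\xi'-\tilde\zeta e$ and $\tilde h=-h^\perp+\zeta e$.

For fixed $e$, the map $(h,\zeta)\mapsto(\tilde h,\tilde\zeta)$ is orthogonal, and $T_h$ preserves $e$. In the coordinates $(\Xi,h,\zeta)$, apply Lemma 7 for each $(h,\zeta)$ and then make this orthogonal change of variables. For every measurable $\Phi\ge0$ we obtain
$$\mathbb E_{\mathcal G}\Big[1_{\mathcal O}\,\tilde\Phi\,\frac{e^{\mathcal H-\tilde{\mathcal H}}}{m(X)}\Big]\le\mathbb E_{\mathcal G}[1_{\mathcal O}\Phi].\tag{9}$$

*Step 2: the choice of $\Phi$.* Let $z=(\sum_{l\ne i}\kappa_lu_l)^\perp$ and
$$\Phi=\exp\big(2c\,\bar Q_i(x',u';A_i)^2-z\cdot\xi'-2K\|z\|^2\big).$$
The pair $(x',u')$ is conditionally independent of the original data, which determine $\mathcal O$, $A_i$ and $z$. For small $c$, Lemma 4, (D2) and Cauchy–Schwarz bound the right side of (9) by $3e^{\eta_i}$.

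*Step 3: the cost of the exchange.* Let $\mathcal E$ be the event on which
$$|\zeta|\le1,\qquad\zeta\,u_i\cdot e\le0,\qquad\|\xi'\|\le C\sqrt{n+\eta_i},$$
$$|\xi'\cdot e|+|u'\cdot e|\le C\sqrt{1+\eta_i},\qquad|z\cdot\xi'|\le C\sqrt{1+\eta_i}\,\|z\|.$$
Given the original data, the conditions on $\zeta$ have probability greater than $1/3$. By (D2) and Lemma 4, the others hold with probability at least $0.9$ for suitable $C$. So $\mathcal E$ has conditional probability at least $1/4$.

Let $\vartheta=\|\kappa_{-i}\|$, so that $\vartheta\le\min(1,\sqrt2\,\theta_i)$. On $\mathcal E$ we have $\|h\|\le C\sqrt nN$, and
$$\|z\|+\vartheta\|h\|+\vartheta\|\xi_i\|+|\tilde\zeta|\le C\Gamma,\qquad\|\tilde z-z\|\le K\vartheta^2\|h\|\le C\vartheta\Gamma.$$
Apply the Taylor bound (4) to each term of $\mathcal H$. On $\mathcal E$,
$$\begin{aligned}\tilde{\mathcal H}-\mathcal H&\le z\cdot h+\tfrac K2\vartheta^2\|h\|^2-\tilde\zeta\,u'\cdot e+\zeta\,u_i\cdot e+K(\zeta^2+\tilde\zeta^2)\\&\le-z\cdot\xi_i+C\Gamma^2\\&\le-\tilde z\cdot\tilde\xi'+C\Gamma^2.\end{aligned}$$
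The last line uses $\tilde z\perp e$ and $\|\tilde z-z\|\|\xi_i\|\le C\Gamma^2$. The term $\tilde z\cdot\tilde\xi'$ cancels the linear term of $\tilde\Phi$. Since $\|\tilde z\|^2+\log m(X)\le C\Gamma^2$, we get on $\mathcal E$
$$\tilde\Phi\,\frac{e^{\mathcal H-\tilde{\mathcal H}}}{m(X)}\ge\exp\big(2c\,\bar Q_i(\tilde x',\tilde u';\tilde A_i)^2-C\Gamma^2\big).\tag{10}$$

*Step 4: return to the original row.* On $\mathcal E$ we have $\|\tilde x'-x_i\|\le1$ and $\|\tilde u'-u_i\|\le K$. The map $B\mapsto(I+B^\top B)^{-1}$ is 1-Lipschitz in operator norm, by the resolvent identity and $\|B(I+B^\top B)^{-1}\|\le1/2$. As $J$ and $D$ are unchanged,
$$\|\tilde A_i-A_i\|\le\alpha^{-3/2}\vartheta\|h\|\le CN\vartheta/n.$$
It follows that
$$|\bar Q_i(\tilde x',\tilde u';\tilde A_i)-\bar Q|\le CN+CN^3\sqrt n\,\vartheta\le C\Gamma.$$
The right side of (10) is therefore at least $\exp(c\bar Q^2-C\Gamma^2)$, which depends only on the original data. Restrict the left side of (9) to $\mathcal E$ and use $\eta_i\le\Gamma^2$. This proves (8). ∎

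## 5. Proof of Theorem 1

If $s=0$, all prediction errors vanish by Lemma 6. Otherwise,
$$\sum_i\theta_i^2=1,\qquad\sum_i\big[(x_i\cdot e)^2+(r_i\cdot e)^2\big]\le nN^2.\tag{11}$$
For tame $Y$, Cauchy–Schwarz gives $\mathbb E[S^2Y]\le C\Lambda^2$. By (6),
$$t_i^{\rm ALO}-t_i^{\rm MF}=s_i(x_i^\top A_ix_i-\gamma_i)=:{\rm I}_i.$$
Also $t_i^{\rm MF}-t_i^{\rm LOO}={\rm II}_i+{\rm III}_i$, where
$${\rm II}_i=u_i^\top\Sigma_i(b-b^{(i)})+s_i\gamma_i,\qquad{\rm III}_i=r_i\cdot(b-b^{(i)}).$$
To prove (2), we show that each of the three sums of squares has expectation at most $C\Lambda^2$.

### Term I

Since $A_i-A$ has rank at most one,
$$|x_i^\top A_ix_i-\gamma_i|\le Q_i(x_i,u_i;A_i)+C/n.$$
On $\{Pb\ne0\}$, Lemma 8 and (11) bound $\sum_i{\rm I}_i^2$ by $S^2$ times a tame variable.

On $\{Pb=0\}$, the derivative of the locally Lipschitz map $\Xi\mapsto Pb$ vanishes almost everywhere, hence almost surely by (D1). Choose $j$ with $s_j\ne0$. By Lemma 5, $h^\top Ah=0$ on a subspace of codimension at most $2k+2$ in $\mathbb R^p$. As $A\succeq0$, its rank is at most $2k+2$. Thus $|\gamma_i|\le C/n$, and (6) gives
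$$\sum_i(x_i^\top A_ix_i)^2\le CN^4\|XAX^\top\|_F^2\le CN^8.$$
This proves the bound for Term I.

### Term II

We use the second-order Stein inequality of Bellec and Zhang [7] in the following form. If $\xi$ has density $e^{-V}$, $u=\nabla V$ is $K$-Lipschitz, and $f$ is a locally Lipschitz vector field, then
$$\mathbb E(u\cdot f-\operatorname{div}f)^2\le\mathbb E\big[K\|f\|^2+\|\nabla f\|_F^2\big].\tag{12}$$
For $f\in C_c^\infty$, two integrations by parts show that the left side equals $\mathbb E[f^\top\nabla^2Vf+\operatorname{tr}((\nabla f)^2)]$. Mollification, a cutoff and Fatou's lemma give the general case.

Apply (12) in the variable $\xi_i$, conditionally on $\mathcal G$, $\omega_i$ and the other rows, with $f=P\Sigma_i(b-b^{(i)})$. By Lemma 5, $B_i+s_iA|_W$ has rank at most $k+2$ and norm at most $CSN^2/\sqrt n$. Also $|\operatorname{tr}(P\Sigma_iA)-\gamma_i|\le C/n$ and $\|A\|_F\le C/\sqrt n$. With Lemma 6, these give
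$$\|f\|+\|\nabla f\|_F+|\operatorname{div}f+s_i\gamma_i|\le CSN^2/\sqrt n.$$
Hence $\mathbb E\,{\rm II}_i^2\le C\Lambda^2/n$.

### Term III

*Reduction to smooth $G$.* This term does not involve $A$, so we may smooth the penalty. With a mollifier $\varrho_\varepsilon$, put
$$G_\varepsilon=G*\varrho_\varepsilon-(G*\varrho_\varepsilon)(0).$$
This is the $\alpha^{-1}$-Lipschitz gradient of a smooth convex function, and it vanishes at $0$. It therefore corresponds to a penalty satisfying (P). Moreover $G_\varepsilon\to G$ uniformly. By monotonicity of $G$, the corresponding fit satisfies
$$\|s_\varepsilon-s\|^2\le(s_\varepsilon-s)\cdot(t_\varepsilon-t)\le\|s_\varepsilon-s\|\,\|X\|\,\|G_\varepsilon-G\|_\infty.$$
The same holds for the deleted fits. So all fits converge, and $S_\varepsilon\to S$ in $L^4$. By Fatou's lemma we may assume that $G$ is smooth, with $J=\nabla G$.

Let $e^{(i)}=Pb^{(i)}/\|Pb^{(i)}\|$, or $0$ if $Pb^{(i)}=0$. Given $\mathcal G$, it is independent of $(x_i,r_i)$. By Lemma 4,
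$$Y_i=1+|x_i\cdot e^{(i)}|+|r_i\cdot e^{(i)}|+\|a_i\|+\|(I-P)r_i\|$$
is tame. If $s_i=0$, then ${\rm III}_i=0$. Otherwise there are two cases.

*Case 1: $\|Pb\|\le2\delta_i$.* Then $\|Pb^{(i)}\|\le3\delta_i$, so
$$|{\rm III}_i|\le\delta_i\big(2|r_i\cdot e|+3|r_i\cdot e^{(i)}|+\|(I-P)r_i\|\big)\le\frac{CSN}{\sqrt n}\big(Y_i+|r_i\cdot e|\big).\tag{13}$$

*Case 2: $\|Pb\|>2\delta_i$.* Differentiate the optimality conditions along the Lipschitz path $\tau\mapsto b^\tau$. For almost every $\tau$,
$$\dot b^\tau=-\dot s_i^\tau A_i^\tau x_i,\qquad\dot s_i^\tau=\psi_i(t_i^\tau)+d_i^\tau\,x_i\cdot\dot b^\tau.$$
Since $d_i^\tau\ge0$ and $A_i^\tau\succeq0$, Lemma 6 gives $|\dot s_i^\tau|\le|\psi_i(t_i^\tau)|\le CN^2S$. The two traces in $Q_i$ differ by at most $C/n$, so
$$|{\rm III}_i|\le CN^2S\int_0^1\big(Q_i(x_i,u_i;A_i^\tau)+n^{-1}\big)\,d\tau.\tag{14}$$

To use Lemma 8 we must bound $x_i\cdot e^\tau=\xi_i\cdot b^\tau/\|Pb^\tau\|$. In the present case,
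$$\tfrac12\|Pb\|\le\|Pb^\tau\|\le\tfrac32\|Pb\|.$$
The number $x_i\cdot b^\tau$ is a convex combination of $x_i\cdot b^{(i)}$ and $x_i\cdot b$. Hence
$$|\xi_i\cdot b^\tau|\le|\xi_i\cdot b^{(i)}|+|\xi_i\cdot b|+\|a_i\|\delta_i,$$
and so
$$|x_i\cdot e^\tau|\le3|x_i\cdot e^{(i)}|+2|x_i\cdot e|+\|a_i\|.$$

For each fixed $\tau$, Lemma 8 applies to the reweighted losses with the same constants and the same $N$. Take $Z_i^\tau$ to be the smallest nonnegative variable for which its inequality holds. This choice is jointly measurable in $\tau$ and the data, so $\int_0^1Z_i^\tau d\tau$ is tame. Using $\theta_i^\tau\le CN\theta_i$ in (14), we obtain
$$|{\rm III}_i|\le\frac{CSN^8}{\sqrt n}\Big(\int_0^1Z_i^\tau\,d\tau+Y_i+|x_i\cdot e|+\sqrt n\,\theta_i\Big).\tag{15}$$
By (11), (13) and (15), $\sum_i{\rm III}_i^2$ is at most $S^2$ times a tame variable. This proves (2).

### The criteria and the bound on $\Lambda$

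Write $t_i^{\rm LOO}=\|b^{(i)}\|\,\nu_i$, where $\nu_i$ is the component of $x_i$ along $b^{(i)}$, or $0$ if $b^{(i)}=0$. Conditional independence and (D2) give $\mathbb P(|\nu_i|>\lambda)\le Ce^{-c\lambda^2}$. Since $\|b^{(i)}\|\le CNS$, we have $\mathbb E(t_i^{\rm LOO})^2\le C\Lambda^2$.

A prediction error $\Delta$ changes $\varphi$ by at most $|\Delta|(1+2|t_i^{\rm LOO}|+|\Delta|)$. So (3) follows from (2) and Cauchy–Schwarz.

Finally, suppose $\mathbb Ee^{\psi_i(0)^2/K}\le K$ for all $i$. Strong convexity and $0\in\partial R(0)$ give $\|b^{(i)}\|\le\|X\|\|\psi(0)\|/\alpha$, and the right side is tame. By Lemma 6,
$$S\le\max_i|\psi_i(0)|+\frac{\|X\|\|\psi(0)\|}{\alpha}\max_i|\nu_i|.$$
Both maxima have $L^8$ norm at most $C\sqrt{\log(2n)}$. Hence $\Lambda^2\le C\log(2n)$. ∎

## 6. Proofs of the propositions

**Proof of Proposition 2.** (a) Take $W=\ker\Pi$ and $\mathcal G=\sigma(U,a_1,\dots,a_n)$. Restricting $V$ to an affine subspace preserves the Lipschitz bound on its gradient, so (D1) holds.

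For $\|v\|\le1$, we have $V(x+v)+V(x-v)\le2V(x)+K$. Hence
$$e^{-V(x)}\le\tfrac12e^{K/2}\big(e^{-V(x+v)}+e^{-V(x-v)}\big).$$
Average over $\omega$ and over $v$ in the unit ball of $W^\perp$. This shows that the joint density of $(a_i,\xi_i)$ is at most $e^C$ times the marginal density of $\xi_i$. Let $\rho$ be the density of $a_i$. The conditional law of $\xi_i$ is then at most $e^C/\rho(a_i)$ times its marginal law.

Now expand
$$x_i^\top Bx_i=\xi_i^\top B\xi_i+\xi_i^\top(B+B^\top)a_i+a_i^\top Ba_i,$$
and note that $|\operatorname{tr}(\Sigma_i(B-PBP))|\le C\|B\|$. Cauchy–Schwarz and the unconditional bounds give both inequalities in (D2), with
$$\eta_i=C(1+\|a_i\|^2)+\log_+(1/\rho(a_i)).$$
The vector $a_i$ is sub-Gaussian in dimension at most $K$, so $\mathbb Ee^{c\|a_i\|^2}\le e^C$. By Cauchy–Schwarz, $\mathbb E\rho(a_i)^{-1/2}=\int\rho^{1/2}\le e^C$. Hölder's and Jensen's inequalities now give $\mathbb Ee^{\eta_i/C}\le2$.

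(b) Take $W=\mathbb R^p$ and $\mathcal G=\sigma(y_1,\dots,y_n)$. Given $y_i$ and $\omega_i$, the potential is $V_i-\log\pi_i$ up to a constant, so (D1) holds.

Let $\rho$ be the marginal mass function or density of $y_i$. The conditional law of $x_i$ is at most $K/\rho(y_i)$ times its marginal law. So we may take $\eta_i=K+\log_+(K/\rho(y_i))$. It suffices to bound $\mathbb E\rho(y_i)^{-1/3}$. In the finite case it is at most $K$. In the real case, Hölder's inequality gives
$$\int\rho^{2/3}\le(1+\mathbb E|y_i|)^{2/3}\Big(\int(1+|y|)^{-2}dy\Big)^{1/3}\le C.\qquad∎$$

**Proof of Proposition 3.** Let
$$G_0(v)=\frac1n\Big(v+\frac{\sin2\pi v}{4\pi}\Big),\qquad R(\beta)=\sum_j\int_0^{\beta_j}G_0^{-1}.$$
Then $G_0'\in[\frac1{2n},\frac3{2n}]$. So $R$ is real analytic and satisfies (P), and $G$ acts coordinatewise by $G_0$. Here $s_i=1$, $D=0$ and $q=-\sum_lx_l$. Therefore
$$t_i^{\rm ALO}-t_i^{\rm LOO}=\sum_j\Big[x_{ij}^2G_0'(q_j)-x_{ij}\big(G_0(q_j+x_{ij})-G_0(q_j)\big)\Big].$$

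(a) At integers $v$, we have $G_0(v)=v/n$ and $G_0'(v)=3/(2n)$. Each of the $n$ summands equals $1/(2n)$.

(b) We have ${\rm ALO}-{\rm LOO}=n^{-1}\sum_j\Delta_j$, where the $\Delta_j$ are i.i.d. and
$$\Delta_j=\frac{\cos2\pi q_j}{n}\sum_i\Big(\frac{x_{ij}^2}2-\frac{x_{ij}\sin2\pi x_{ij}}{4\pi}\Big)-\frac{\sin2\pi q_j}{n}\sum_i\frac{x_{ij}(\cos2\pi x_{ij}-1)}{4\pi}.$$
For $x\sim N(0,1)$, $\mathbb E[x\sin2\pi x]=2\pi e^{-2\pi^2}$. The law of large numbers gives
$$\Delta_j-\tfrac12\big(1-e^{-2\pi^2}\big)\cos2\pi q_j\to0\quad\text{in }L^4.$$
Since $q_j\sim N(0,n)$, we have $\operatorname{Var}(\cos2\pi q_j)\to1/2$. For large $n$, the $\Delta_j$ thus have variance bounded below and bounded fourth moments.

Put $T=\sum_j(\Delta_j-\mathbb E\Delta_j)$. Hölder's inequality gives
$$\mathbb E|T|\ge(\mathbb ET^2)^{3/2}(\mathbb ET^4)^{-1/2}\ge c\sqrt n.$$
Finally, $\mathbb E|\sum_j\Delta_j|\ge\frac12\mathbb E|T|$. ∎
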